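\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Rigidity for supersymmetric fibered ends]{Nonnegative Ricci curvature and rigidity\\ for supersymmetric fibered Euclidean ends}
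\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete spin manifold with nonnegative Ricci curvature which is asymptotic to $\R^k\times X$, $k\ge4$, is isometric to $\R^k\times X$, provided that the spin structure induced on the closed manifold $X$ has a nonzero parallel spinor. Nothing is assumed about the mass or about symmetries. In particular, supersymmetric compactifications to four or more dimensions have no gravitational instantons.
\end{abstract}

\maketitle

\section{Introduction}

The Positive Mass Theorem \cite{SY,W1} has a companion in which the mass does not appear: an asymptotically Euclidean Ricci-flat manifold is flat. The Ricci-flat equation forces the mass to vanish, and the rigidity part of the theorem does the rest. In the language of physics, Euclidean space has no gravitational instantons. Nakajima \cite{N} used the same two steps to show that a Ricci-flat ALE four-manifold with a suitable spin structure is hyperk\"ahler.

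In Kaluza--Klein theory the model at infinity is $\R^k\times X$, with $X$ closed and Ricci-flat. Dai \cite{D} proved a Positive Mass Theorem for spin manifolds with such an end, when $X$ is simply connected and has a parallel spinor. Circle and flat fibers are studied in \cite{M,LSZ,CLSZ,KW}, Dai and Sun \cite{DS} approach general fibers by compactification, and \cite{D2} estimates the negative mass allowed by an incompatible spin structure. The rigidity statements of these Positive Mass Theorems start from a hypothesis on the mass. For a fibered end the Ricci-flat equation no longer supplies that hypothesis. The Riemannian Schwarzschild metric on $\R^2\times S^{k-1}$ is Ricci-flat, is asymptotic to $\R^k\times S^1$, and has positive mass. For $k=4$ it is the instanton through which the Kaluza--Klein vacuum decays \cite{W2}.

The circle in this example carries the bounding spin structure, which has no parallel spinor. Does a parallel spinor on the fiber exclude all such solutions? Positivity of the mass cannot decide this, since the solutions in question have positive mass. We show that the answer is yes when $k\ge4$.

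We work with the following class of manifolds. Let $(X,g_X)$ be closed, connected and Ricci-flat, and let $k\ge3$. A complete connected manifold $(M^n,g)$ has \emph{asymptotic end $\R^k\times X$} if the complement of a compact set is identified with $E=\{x\in\R^k: r=|x|>R_0\}\times X$ in such a way that
\begin{equation}\label{decay}
g=\hat g+h,\qquad \hat g=g_{\R^k}+g_X,\qquad \hat\nabla^jh=O(r^{-\tau-j})\quad(j=0,1,2),
\end{equation}
for some $\tau>\frac{k-2}{2}$. Its mass $m(g)$ is recalled in Section \ref{ends}. We call the end \emph{supersymmetric} if $M$ is spin and $X$ has a nonzero parallel spinor for the induced spin structure. If $X$ is simply connected, with holonomy $SU(m)$, $Sp(m)$, $G_2$ or $Spin(7)$ or a product of these, this only asks that $M$ be spin \cite{Wa}.

\begin{theorem}\label{main}
Let $(M,g)$ have a supersymmetric asymptotic end $\R^k\times X$ with $k\ge4$. If $\Ric_g\ge0$, then $m(g)=0$ and $(M,g)$ is isometric to $(\R^k\times X,\ g_{\R^k}+g_X)$.
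\end{theorem}

The case $k=4$ is the one which governs instantons in compactifications to four dimensions. The hypothesis on the spin structure cannot be dropped. For a flat torus it is necessary as well as sufficient, see Remark \ref{torus}.

One ingredient is a statement which needs no spin structure. It involves the Gauss--Bonnet mass $m^{GB}$ of \cite{M,DS}.

\begin{theorem}\label{masses}
Let $(M,g)$ have asymptotic end $\R^k\times X$ with $k\ge3$, and let $\Ric_g\ge0$. Then the scalar curvature is integrable and
$$m^{GB}(g)=\tfrac k2\,m(g)\ge0 .$$
If $m(g)=0$, then $(M,g)$ is isometric to $\R^k\times X$.
\end{theorem}

For circle fibers the positivity of $m^{GB}$ is due to Minerbe \cite{M}. That the two masses are proportional was shown in \cite{CLSZ,DS} under a pointwise decay condition on the Ricci tensor. Theorem \ref{main} rests on the exact value $k/2$ of the ratio.

Theorem \ref{main} has the following two consequences. The first applies to every closed Ricci-flat manifold known at present.

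\begin{corollary}\label{cover}
Let $(M,g)$ have asymptotic end $\R^k\times X$ with $k\ge4$, and let $\Ric_g\ge0$. Suppose that the universal cover of $X$ has a nonzero parallel spinor, that the universal cover of $M$ is spin, and that $\pi_1(X)\to\pi_1(M)$ is injective. Then $(M,g)$ is isometric to $\R^k\times X$. In particular, for such $X$, every complete metric on the manifold $\R^k\times X$ which satisfies \eqref{decay} and $\Ric\ge0$ is isometric to the product.
\end{corollary}

\begin{corollary}\label{stationary}
Let $(M,g)$ have a supersymmetric asymptotic end $\R^k\times X$ with $k\ge4$. Suppose that $-N^2(dt+\theta)^2+g$ is a vacuum metric on $\R\times M$, where $N$ is a positive function and $\theta$ a one-form on $M$, with $N\to1$, $\theta=O(r^{-\tau})$ and $d\theta=O(r^{-\tau-1})$ at infinity. Then this spacetime is isometric to $\R^{1,k}\times X$.
\end{corollary}

The earlier uniqueness results of this kind that we know of assume more structure. \'O Murchadha and Shanahan \cite{OS} treat Ricci-flat metrics on the fixed manifold $\R^3\times S^1$. Hein's Liouville theorem \cite{He} concerns Ricci-flat K\"ahler metrics on the product of $\mathbb C^m$ with a closed Calabi--Yau manifold. Ozuch \cite{O} shows that a Ricci-flat manifold asymptotic to $\R^k\times S^1$, $k\ge4$, is flat if it has an asymptotically constant Killing field and a parallel spinor. In Theorem \ref{main} the spinor is given only on the fiber at infinity. We do not settle the case $k=3$, see Remark \ref{three}.

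The proof compares two ways of computing the mass. Let $\xi=(\xi_1,\dots,\xi_k)$ be the harmonic one-forms asymptotic to $dx_1,\dots,dx_k$, and let $\Psi$ collect Witten's harmonic spinors, normalized so that $|\Psi|\to1$. The flux of $|\xi|^2$ at infinity is a multiple of $m^{GB}$, and that of $|\Psi|^2$ is a multiple of $m$. By Theorem \ref{masses} they cancel exactly in
$$\Phi=\frac12+\frac1{2k}|\xi|^2-|\Psi|^2 .$$
The main point is that $\Phi\ge0$ everywhere when $k\ge4$. This comes from an inequality between the inner product of two spinor frames and a determinant formed from the underlying vector frames. The same inequality puts a nonnegative superharmonic function below $\Phi$. Since $\Phi$ has no flux, that function vanishes, and the equality case produces a parallel distribution of rank $k$.

Several of the tools are classical. The Bochner formula for the mass goes back to \cite{W1,B} and was adapted to circle fibers in \cite{M}. The relation between the two masses is a version of von Laue's theorem that the total stress of a static system vanishes. The determinant in Lemma \ref{det} is akin to the overlap formula for fermionic Gaussian states. The maximum principle for convex sets is that of Weinberger and Hamilton \cite{We,Ha}, and our convex set is modeled on the damped parallel transport of the Feynman--Kac formula.

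Section \ref{ends} relates the two masses. Section \ref{harmonic} constructs $\xi$ and $\Psi$ and completes the proof of Theorem \ref{masses}. The pointwise comparison occupies Section \ref{comparison}. Theorem \ref{main} and its corollaries are proved in Section \ref{rigidity}.

\section{Fibered Euclidean ends and their masses}\label{ends}

From now on $(M,g)$ has asymptotic end $\R^k\times X$ and $\Ric_g\ge0$. We extend $r$ to a smooth positive function on $M$. Indices $i,j,l$ refer to $\R^k$, and $\Delta=-\nabla^*\nabla$. Let $S_R\subset\R^k$ be the sphere of radius $R$ and $\nu=\p_r$ its normal. Let $\omega_k$ be the area of $S_1$, and put $c_0=\omega_k\Vol(X)$. The condition on $\tau$ says that $r^{-2\tau-2}$ is integrable on the end.

\begin{definition}
The mass \cite{D} and the Gauss--Bonnet mass \cite{M,DS} are
\begin{align*}
m(g)&=\lim_{R\to\infty}\frac1{c_0}\int_{S_R\times X}\big(\dv h-d\tr h\big)(\nu),\\
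m^{GB}(g)&=\lim_{R\to\infty}\frac1{c_0}\int_{S_R\times X}\big(\dv h-d\tr h+\tfrac12\,d\tr_Xh\big)(\nu).
\end{align*}
Here $(\dv h)_b=\hat\nabla^ah_{ab}$, the traces and the measure are those of $\hat g$, and $\tr_X$ is the trace over the directions tangent to $X$.
\end{definition}

\begin{proposition}\label{laue}
The scalar curvature $Sc$ of $g$ is integrable, both limits exist, and $m^{GB}(g)=\frac k2m(g)$.
\end{proposition}

\begin{proof}
A bar will denote the average over $X$. Put $u=\overline{\tr h}$, and use a cut-off to extend $\bar h_{ij}$ and $u$ smoothly to all of $\R^k$. On $\R^k$, with summation over repeated indices, set
\begin{align*}
L_{ij}&=\tfrac12\big(\p_l\p_i\bar h_{jl}+\p_l\p_j\bar h_{il}-\p_l\p_l\bar h_{ij}-\p_i\p_ju\big),\\
s&=\p_i\p_j\bar h_{ij}-\p_l\p_lu .
\end{align*}
Since $\hat g$ is Ricci-flat, $\Ric_g$ equals its linearization in $h$ up to an error $O(|h||\hat\nabla^2h|+|\hat\nabla h|^2)$. Divergences along $X$ have average zero. Hence
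\begin{equation}\label{lin}
L_{ij}=\overline{\Ric_{ij}}+O(r^{-2\tau-2}),\qquad s=\overline{Sc}+O(r^{-2\tau-2}).
\end{equation}
Let
$$\mu(R)=\int_{|x|<R}s,\qquad \mu^{GB}(R)=\int_{|x|<R}L_{ii}.$$
By the divergence theorem, $\mu(R)/\omega_k$ and $\mu^{GB}(R)/\omega_k$ are, for large $R$, the expressions whose limits define the two masses. In particular $\mu(R)=O(R^{k-2-\tau})$.

Direct differentiation gives $\p_jL_{ij}=\frac12\p_is$. Integrating the divergence of $x_i(L_{ij}-\frac12s\,\delta_{ij})$, we obtain
\begin{equation}\label{virial}
\mu^{GB}(R)-\tfrac k2\mu(R)=R\int_{S_R}\big(L(\nu,\nu)-\tfrac12s\big).
\end{equation}
By \eqref{lin} and $\Ric\ge0$, both $L(\nu,\nu)$ and $s-L_{ii}$ are bounded below by $-Cr^{-2\tau-2}$. Therefore $\mu\ge\mu^{GB}-C$, and \eqref{virial} gives
$$\tfrac{k-2}2\,\mu\le\tfrac k2\mu-\mu^{GB}+C\le\tfrac12R\,\mu'+C'$$
for large $R$. Thus $R^{2-k}(\mu-C'')$ is nondecreasing, where $C''=2C'/(k-2)$. It tends to zero, so $\mu\le C''$. As $Sc\ge0$, it follows from \eqref{lin} that $Sc\in L^1$.

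Now $|\Ric|\le Sc$, so $L$ and $s$ are integrable. Hence both limits exist, and the right side of \eqref{virial} tends to zero along a sequence of radii.
\end{proof}

\begin{remark}\label{torus}
Let $X=\R^d/\Lambda$ be a flat torus with any spin structure other than the periodic one, which is the only one with parallel spinors. Choose a basis $v_1,\dots,v_d$ of $\Lambda$ such that the spin structure is antiperiodic along $v_1$. The Schwarzschild metric
$$f\,dt^2+f^{-1}dr^2+r^2g_{S^{k-1}},\qquad f=1-(r_0/r)^{k-2},$$
is smooth on $\R^2\times S^{k-1}$ if $t$ has period $4\pi r_0/(k-2)$. Choose $r_0$ so that this period is $|v_1|$. Take the product with $v_1^\perp$ and divide by $v_2,\dots,v_d$, acting by translations of $t$ and of $v_1^\perp$. The result is a complete Ricci-flat manifold with asymptotic end $\R^k\times X$, and one of its spin structures induces the given one. It has $m=r_0^{k-2}$ and $m^{GB}=\frac k2r_0^{k-2}$, and it is not flat.
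\end{remark}

\section{Harmonic one-forms and harmonic spinors}\label{harmonic}

Fix a smooth function $\chi$ which is supported in $E$ and equals $1$ for large $r$. Let $\chi_R$ be a cut-off which equals $1$ for $r\le R$, vanishes for $r\ge2R$, and satisfies $|\nabla\chi_R|\le C/R$.

A compactly supported section $\eta$ of a bundle with a metric connection satisfies Hardy's inequality
\begin{equation}\label{hardy}
\int_Mr^{-2}|\eta|^2\le C\int_M|\nabla\eta|^2 .
\end{equation}
By Kato's inequality it suffices to check this for functions. On the end it is the one-dimensional Hardy inequality along each ray, valid because $k\ge3$. The Poincar\'e inequality then takes care of the compact part.

Let $\dot H^1$ be the completion of the compactly supported sections in the norm $\|\nabla\eta\|_{L^2}$. Using \eqref{hardy} and $\chi_R$, one sees that it consists of the sections for which $\nabla\eta$ and $\eta/r$ lie in $L^2$. It contains every smooth section with $\eta=O(r^{-\tau})$ and $\nabla\eta=O(r^{-\tau-1})$.

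Let $\cD$ be either the operator $(d,d^*)$ on one-forms or, when $M$ is spin, the Dirac operator $D$. Then $\cD^*\cD=\nabla^*\nabla+\cR$, where $\cR$ is $\Ric$ or $\frac14Sc$ respectively. In both cases $\cR$ is nonnegative, integrable and $O(r^{-2})$. Put
$$\cQ(\zeta)=\int_M|\nabla\zeta|^2+\langle\cR\zeta,\zeta\rangle-|\cD\zeta|^2 .$$

\begin{lemma}\label{solve}
Let $\zeta_0$ be a smooth bounded spinor, or a smooth bounded closed one-form, with $\nabla\zeta_0\in L^2$. There is a unique $\zeta\in\zeta_0+\dot H^1$ with $\cD\zeta=0$. It is smooth and satisfies $\Delta\zeta=\cR\zeta$. Moreover $\cQ$ is finite and constant on $\zeta_0+\dot H^1$.
\end{lemma}

\begin{proof}
The Weitzenb\"ock formula shows that $\|\cD\eta\|_{L^2}$ is an equivalent norm on $\dot H^1$. So $\int|\cD\zeta|^2$ has a unique minimizer $\zeta$ in $\zeta_0+\dot H^1$. It satisfies
\begin{equation}\label{EL}
\int_M\langle\cD\zeta,\cD\eta\rangle=0\qquad\text{for all }\eta\in\dot H^1 .
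\end{equation}
Thus $\cD^*\cD\zeta=0$, and $\zeta$ is smooth.

In the spinor case $\phi=D\zeta$ lies in $L^2$ and $D\phi=0$. Hence
$$\|\nabla(\chi_R\phi)\|_{L^2}\le\|D(\chi_R\phi)\|_{L^2}\le CR^{-1}\|\phi\|_{L^2}.$$
So $\phi$ is parallel, and it vanishes because $M$ has infinite volume. For one-forms, $d^*\zeta$ is a harmonic function in $L^2$, and it vanishes by the usual cut-off argument. Taking $\eta=\zeta-\zeta_0$ in \eqref{EL}, and using $d\eta=d\zeta$, we get $d\zeta=0$.

Finally, the Weitzenb\"ock formula gives $\cQ(\zeta_0+\eta)=\cQ(\zeta_0)$ when $\eta$ has compact support. This extends to $\eta\in\dot H^1$ by continuity, in view of \eqref{hardy}.
\end{proof}

Let $\xi_i$ be the closed and coclosed one-form which Lemma \ref{solve} associates with $d(\chi x_i)$. We identify one-forms with vector fields by means of $g$.

\begin{proposition}\label{bochner}
We have
$$\sum_{i=1}^k\int_M|\nabla\xi_i|^2+\Ric(\xi_i,\xi_i)=c_0\,m^{GB}(g).$$
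\end{proposition}

\begin{proof}
The left side is $\sum_i\cQ(\xi_i)$. The vector field $V_i=\chi\p_i$ differs from $d(\chi x_i)$ by an element of $\dot H^1$, so $\cQ(\xi_i)=\cQ(V_i)$. The integrand of $\cQ(V)$ is the divergence of $\nabla_VV-(\dv_gV)V$. For large $r$,
$$\sum_i\big\langle\nabla_{V_i}V_i-(\dv_gV_i)V_i,\ \nu\big\rangle=\big(\p_ih_{ij}-\tfrac12\p_jh_{ii}-\tfrac12\p_j\tr h\big)\nu_j+O(r^{-2\tau-1}).$$
The main term differs from the integrand of $m^{GB}$ by a divergence along $X$. The error contributes $O(R^{k-2-2\tau})$ to the integral over $S_R\times X$, and so does the change of normal and area element from $g$ to $\hat g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{masses}]
After Propositions \ref{laue} and \ref{bochner}, only the last assertion remains. If $m(g)=0$, then $\xi_1$ is parallel. So $\eta=\xi_1-dx_1$ satisfies $\nabla\eta=O(r^{-\tau-1})$ on the end, and $|\eta|$ has a limit at infinity. The limit is zero because $\eta/r\in L^2$.

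The flow of $\xi_1$ consists of isometries. Where $r$ is large, it increases $x_1$ at a rate of at least $\frac12$. So it has an orbit $p_t$ which tends to infinity. The pointed manifolds $(M,g,p_t)$ are all isometric to one another. By \eqref{decay} they converge to $\R^k\times X$ in the pointed Gromov--Hausdorff sense, at least along a subsequence. Therefore $(M,g)$ is isometric to $\R^k\times X$.
\end{proof}

Assume for the rest of this section, and in the next one, that the end is supersymmetric. Let $S$ be the complex spinor bundle of $M$, with $v\cdot v=-|v|^2$. Let $\Sigma$ be the space of parallel spinors of $(E,\hat g)$, with the pointwise Hermitian product. The Euclidean factor of $E$ is simply connected, so the spin structure on $E$ is a product and $\Sigma\neq0$. Clifford multiplication by $\p_i$ defines skew-Hermitian operators $\gamma_i$ on $\Sigma$ with $\gamma_i\gamma_j+\gamma_j\gamma_i=-2\delta_{ij}$.

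The map $(\hat g^{-1}g)^{-1/2}$ is an isometry from $(TE,\hat g)$ to $(TE,g)$. It sends $\p_i$ to a vector field $e_i$, and it lifts to an isometry of the spinor bundles which respects Clifford multiplication. In this way we obtain, at each point $p$ of the end, an isometric embedding $\Psi_0(p):\Sigma\to S_p$ with
\begin{equation}\label{model}
e_i\cdot\Psi_0=\Psi_0\gamma_i,\qquad \nabla\Psi_0=O(r^{-\tau-1}).
\end{equation}
For $\sigma\in\Sigma$, let $\Psi\sigma$ be the harmonic spinor which Lemma \ref{solve} associates with $\chi\Psi_0\sigma$. This defines a section $\Psi$ of $\Hom(\Sigma,S)$. We give this bundle the real inner product
$$\langle\Psi,\Psi'\rangle=\frac1{\dim\Sigma}\operatorname{Re}\tr(\Psi^*\Psi'),$$
so that isometric embeddings have norm one. The following is Witten's formula, as in \cite{D}.

\begin{proposition}\label{witten}
We have
$$\int_M|\nabla\Psi|^2+\tfrac14Sc\,|\Psi|^2=\tfrac14c_0\,m(g).$$
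\end{proposition}

\begin{proof}
Let $|\sigma|=1$ and $\psi=\chi\Psi_0\sigma$. By Lemma \ref{solve} and the Lichnerowicz formula,
$$\cQ(\Psi\sigma)=\cQ(\psi)=\lim_{R\to\infty}\int_{S_R\times X}\operatorname{Re}\langle\nabla_\nu\psi+\nu\cdot D\psi,\psi\rangle ,$$
with normal and measure taken for $g$. Let $e_a$ be the image of a local $\hat g$-orthonormal frame. For large $r$ we have $|\psi|=1$ and, since $\sigma$ is parallel,
$$\nabla_{e_a}\psi=\tfrac18\sum_{b,c}\big(\hat\nabla_bh_{ac}-\hat\nabla_ch_{ab}\big)e_b\cdot e_c\cdot\psi+O(r^{-2\tau-1}).$$
Hence $D\psi=\frac14(d\tr h-\dv h)\cdot\psi+O(r^{-2\tau-1})$, and the limit is $\frac14c_0\,m(g)$. Now average over an orthonormal basis of $\Sigma$.
\end{proof}

\section{The comparison}\label{comparison}

In this section $k\ge4$. Consider the bundle
$$W=\Hom(\Sigma,S)\oplus\Hom(\R^k,TM),$$
with the Hilbert--Schmidt product on the second summand. For $Y=(\Psi,\xi)$ and $Y'=(\Psi',\xi')$ in the same fiber, put
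$$\cB(Y,Y')=\frac12+\frac1{2k}\langle\xi,\xi'\rangle-\langle\Psi,\Psi'\rangle .$$
This is symmetric, and affine in each variable. The argument has two parts.
\begin{itemize}
\item Step 1. We find a compact convex set $K_p\subset W_p$ such that $\cB\ge0$ on $K_p\times K_p$. This is linear algebra, and here $\Psi$ and $\xi$ denote arbitrary elements of the fibers.
\item Step 2. We show that the pair of harmonic sections from Section \ref{harmonic} takes its values in $K$.
\end{itemize}

\subsection*{Step 1}
Call $(\Psi,\xi)\in W_p$ a \emph{frame} if $\Psi$ and $\xi$ are isometric embeddings and $\xi_i\cdot\Psi=\Psi\gamma_i$ for all $i$. By \eqref{model}, $Y_0=(\Psi_0,e)$ is a frame at each point of the end, and $\cB(Y_0,Y_0)=0$. For a symmetric endomorphism $A\ge0$ of $T_pM$, define
$$T_A(\Psi,\xi)=\big(e^{-\frac14\tr A}\,\Psi,\ e^{-A}\xi\big).$$
Let $\cO_p$ be the smallest closed subset of $W_p$ which contains all frames and is mapped into itself by every $T_A$. Let $K_p$ be its convex hull. Both sets are compact and are preserved by parallel transport. For $(\Psi,\xi)\in K_p$ the map $\xi$ is a contraction, that is, its operator norm is at most $1$.

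\begin{lemma}\label{det}
For $Y,Y'\in\cO_p$,
\begin{equation}\label{detineq}
\langle\Psi,\Psi'\rangle^2\le\det\Big(\frac{\one+\xi^*\xi'}2\Big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $Y$ and $Y'$ are frames. On $\Hom(\Sigma,S_p)$ define
$$P_i\Theta=\xi_i\cdot\Theta\,\gamma_i^{-1},\qquad P_i'\Theta=\xi_i'\cdot\Theta\,\gamma_i^{-1}.$$
The $P_i$ are commuting orthogonal involutions which fix $\Psi$. The $P_i'$ are commuting orthogonal involutions which fix $\Psi'$. So $\Pi=\prod_i\frac12(1+P_i')$ is an orthogonal projection fixing the unit vector $\Psi'$, and
\begin{equation}\label{proj}
\langle\Psi,\Psi'\rangle^2\le\langle\Pi\Psi,\Psi\rangle=2^{-k}\sum_{J\subset\{1,\dots,k\}}\langle\xi_J'\cdot\Psi\gamma_J^{-1},\Psi\rangle .
\end{equation}
Here $\xi'_J$ and $\gamma_J$ are products taken in increasing order.

Extend $\xi_1,\dots,\xi_k$ to an orthonormal basis $\xi_1,\dots,\xi_n$ of $T_pM$. The $\xi_j'$ are orthonormal, so their Clifford product is their exterior product, and
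$$\xi_J'=\sum_{|I|=|J|}\det\big(\langle\xi_a,\xi_j'\rangle\big)_{a\in I,\,j\in J}\ \xi_I .$$
If $I\ne J$, choose $l\in J\setminus I$. Then $\xi_l\xi_I=(-1)^{|J|}\xi_I\xi_l$, whereas $\gamma_l\gamma_J=(-1)^{|J|-1}\gamma_J\gamma_l$. So the operator $\Theta\mapsto\xi_I\cdot\Theta\gamma_J^{-1}$ anticommutes with $P_l$. Since $P_l\Psi=\Psi$, it follows that $\langle\xi_I\cdot\Psi\gamma_J^{-1},\Psi\rangle=0$. If $I=J$, then $\xi_I\cdot\Psi\gamma_J^{-1}=\Psi$. Therefore the term indexed by $J$ in \eqref{proj} is the corresponding principal minor of $\xi^*\xi'$. The sum of all principal minors is $\det(\one+\xi^*\xi')$, and this proves \eqref{detineq} for frames.

By symmetry and continuity, it remains to show that \eqref{detineq} persists when $Y$ is replaced by $T_AY$. After diagonalizing $A$ we may assume that $A=a\,vv^*$ with $|v|=1$ and $a\ge0$. For $-1\le\lambda\le1$ let $C_\lambda=\one-(1-\lambda)vv^*$, and put
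$$f(\lambda)=\det(\one+\xi^*C_\lambda\xi').$$
This function is affine, since the matrix varies by a multiple of a fixed matrix of rank at most one. It is nonnegative, since $\xi^*C_\lambda\xi'$ is a contraction. For $\lambda=e^{-a}$ we get
$$f(\lambda)=\frac{1+\lambda}2f(1)+\frac{1-\lambda}2f(-1)\ge\sqrt\lambda\,f(1).$$
So $T_A$ multiplies the right side of \eqref{detineq} by at least $e^{-a/2}$. It multiplies the left side by exactly $e^{-a/2}$.
\end{proof}

The next lemma is the only place where $k\ge4$ is used.

\begin{lemma}\label{positive}
For $Y,Y'\in\cO_p$,
\begin{equation}\label{gap}
\cB(Y,Y')\ge\frac{k-|\xi^*\xi'|^2}{4k}\ge0 .
\end{equation}
Consequently $\cB\ge0$ on $K_p\times K_p$. For $Y,Y'\in\cO_p$ we also have:
\begin{enumerate}
\item[(i)] if $\cB(Y,Y')=0$, then $\xi$ and $\xi'$ are isometric embeddings with the same image;
\item[(ii)] if $\xi$ and $\xi'$ are isometric embeddings and $\pi,\pi'$ are the orthogonal projections onto their images, then $|\pi-\pi'|^2\le8k\,\cB(Y,Y')$.
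\end{enumerate}
\end{lemma}

\begin{proof}
The matrix $Z=\frac12(\one+\xi^*\xi')$ is a contraction, so $|Z|^2\le k$. The arithmetic-geometric mean inequality for the squares of its singular values gives $\det Z\le(|Z|^2/k)^{k/2}$. By Lemma \ref{det} and $k\ge4$,
$$\langle\Psi,\Psi'\rangle\le\Big(\frac{|Z|^2}k\Big)^{k/4}\le\frac{|Z|^2}k=\frac12+\frac{\langle\xi,\xi'\rangle}{2k}-\frac{k-|\xi^*\xi'|^2}{4k}.$$
This is \eqref{gap}. Nonnegativity passes to the convex hull because $\cB$ is affine in each variable.

If $\cB(Y,Y')=0$, then all singular values of the contraction $\xi^*\xi'$ equal $1$. As $\xi$ and $\xi'$ are contractions, this gives (i). In case (ii) we have $|\pi-\pi'|^2=2(k-|\xi^*\xi'|^2)$.
\end{proof}

\subsection*{Step 2}
From here on $Y=(\Psi,\xi)$ is the section of $W$ formed by the harmonic spinors and one-forms of Section \ref{harmonic}. Let $\cR$ act on $W$ by $\frac14Sc$ on the first summand and by $\Ric$ on the second. Then
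\begin{equation}\label{system}
\Delta Y=\cR Y,\qquad Y-\chi Y_0\in\dot H^1,\qquad e^{-t\cR}=T_{t\Ric}\quad(t\ge0).
\end{equation}
By the last identity, $e^{-t\cR}$ maps $\cO_p$ and $K_p$ into themselves.

We shall use two standard facts. First, a vector in $W_p$ extends, by parallel transport along the geodesics from $p$, to a local section $U$ with $\nabla U(p)=0$ and $\Delta U(p)=0$. We call $U$ its \emph{radial extension}. Second, suppose that a continuous function is touched from below at each point by a smooth function whose Laplacian at that point is nonnegative. Then it obeys the strong maximum principle \cite{C}. By comparison with harmonic functions on small balls, it is subharmonic in the usual sense.

\begin{proposition}\label{hull}
For every $p\in M$ we have $Y(p)\in K_p$.
\end{proposition}

\begin{proof}
The function $w(p)=\operatorname{dist}(Y(p),K_p)$ is locally Lipschitz. We claim that it is subharmonic. Where $w=0$, it is touched from below by the zero function.

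If $w(p)>0$, write $Y(p)=Y_*+w(p)U$, where $Y_*$ is the nearest point of $K_p$, and extend the unit vector $U$ radially. Since $K$ is parallel, $\max_{K_q}\langle\,\cdot\,,U(q)\rangle$ does not depend on $q$. So $\langle Y,U\rangle$, minus this constant, touches $w$ from below at $p$. Its Laplacian at $p$ is
$$\langle\cR Y,U\rangle=w(p)\langle\cR U,U\rangle+\langle\cR Y_*,U\rangle .$$
The first term is nonnegative. So is the second, because $e^{-t\cR}Y_*\in K_p$, and hence $\langle e^{-t\cR}Y_*-Y_*,U\rangle\le0$, for all $t\ge0$. This proves the claim.

On the end $w\le|Y-Y_0|$, so $w/r\in L^2$. Caccioppoli's inequality gives
$$\int_M\chi_R^2|\nabla w|^2\le4\int_Mw^2|\nabla\chi_R|^2\le C\int_{r\ge R}r^{-2}w^2\longrightarrow0 .$$
Thus $w$ is constant. The constant is zero, since $r^{-2}$ is not integrable.
\end{proof}

\section{Rigidity}\label{rigidity}

We keep the hypotheses of Theorem \ref{main}, and define
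$$\Phi=\cB(Y,Y),\qquad \beta(p)=\min_{Y'\in\cO_p}\cB(Y(p),Y').$$
By Proposition \ref{hull}, $Y(p)$ is a convex combination of elements of $\cO_p$. Together with Lemma \ref{positive}, this gives
\begin{equation}\label{sandwich}
0\le\beta\le\Phi .
\end{equation}
We first show that $\Phi$ decays faster than the Green's function.

\begin{lemma}\label{noflux}
The average $\bar\Phi(R)$ of $\Phi$ over $S_R\times X$, taken with respect to $\hat g$, is $o(R^{2-k})$.
\end{lemma}

\begin{proof}
By \eqref{system},
$$\Delta\Phi=\frac1k\sum_i\big(|\nabla\xi_i|^2+\Ric(\xi_i,\xi_i)\big)-2\big(|\nabla\Psi|^2+\tfrac14Sc\,|\Psi|^2\big).$$
This is integrable, and Propositions \ref{laue}, \ref{bochner} and \ref{witten} give
$$\int_M\Delta\Phi=c_0\Big(\frac1k\,m^{GB}(g)-\frac12\,m(g)\Big)=0 .$$
So the flux of $\nabla\Phi$ through $S_R\times X$ tends to zero. Passing from $g$ to $\hat g$, we find
$$R^{k-1}|\bar\Phi'(R)|\le o(1)+CR^{-\tau}\int_{S_R\times X}|\nabla\Phi| .$$
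Since $Y$ is bounded and $\nabla Y\in L^2$, we have $\nabla\Phi\in L^2$. By the Cauchy--Schwarz inequality and $\tau>\frac{k-2}2$,
\begin{align*}
\int_R^\infty|\bar\Phi'|&\le o(R^{2-k})+C\int_{r\ge R}r^{1-k-\tau}|\nabla\Phi|\\
&\le o(R^{2-k})+CR^{\frac{2-k}2-\tau}=o(R^{2-k}).
\end{align*}
In particular $\bar\Phi$ has a limit at infinity. On the end $\Phi\le C|Y-Y_0|$, because $\cB(Y_0,Y_0)=0$. So $\Phi/r\in L^2$, and the limit is zero.
\end{proof}

\begin{lemma}\label{vanish}
The function $\beta$ vanishes identically.
\end{lemma}

\begin{proof}
Let $Y'\in\cO_p$ attain the minimum which defines $\beta(p)$, and extend it radially. The extension takes its values in $\cO$. So $\phi=\cB(Y,Y')$ touches the continuous function $\beta$ from above at $p$. By \eqref{system} and the symmetry of $\cR$,
\begin{equation}\label{barrier}
\Delta\phi(p)=-\frac d{dt}\Big|_{t=0}\cB\big(Y(p),e^{-t\cR}Y'\big)\le0 .
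\end{equation}
The inequality holds because $e^{-t\cR}Y'\in\cO_p$ for $t\ge0$ and $Y'$ is a minimizer. Hence $\beta$ is superharmonic. By \eqref{sandwich} it is either identically zero or everywhere positive.

Suppose that it is positive. Fix $0<\epsilon<\tau$ and let $v=r^{2-k}+r^{2-k-\epsilon}$. Then
$$\Delta v=\epsilon(k-2+\epsilon)\,r^{-k-\epsilon}+O(r^{-k-\tau})\ge0$$
for $r\ge R_1$, if $R_1$ is large. Choose $c>0$ with $\beta\ge cv$ on $\{r=R_1\}$. Since $\beta\ge0$ and $v\to0$, the maximum principle gives $\beta\ge cv$ on all of $\{r\ge R_1\}$. Then $\Phi\ge c\,r^{2-k}$ there, contrary to Lemma \ref{noflux}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For each $q\in M$ choose $Y'_q\in\cO_q$ with $\cB(Y(q),Y'_q)=0$. Write $Y(q)=\sum_\alpha t_\alpha Y_\alpha$ as a finite convex combination of elements $Y_\alpha\in\cO_q$, with all $t_\alpha>0$. Then $\cB(Y_\alpha,Y'_q)=0$ for every $\alpha$. By Lemma \ref{positive}(i), the second components of $Y_q'$ and of all the $Y_\alpha$ are isometric embeddings onto one and the same $k$-plane $\mathcal P_q\subset T_qM$. In particular
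$$\xi_1(q),\dots,\xi_k(q)\in\mathcal P_q .$$
Let $\pi_q$ be the orthogonal projection onto $\mathcal P_q$. We claim that $\pi$ is parallel. No continuity of $\pi$ is known at this stage.

Fix $p$. Let $Y'$ and $\pi'$ be the radial extensions of $Y_p'$ and $\pi_p$, and let $\phi=\cB(Y,Y')$. The smooth function $\phi$ is nonnegative and vanishes at $p$, and $\Delta\phi(p)\le0$ by \eqref{barrier}. So its Hessian vanishes at $p$, and $\phi(q)=O(d(p,q)^3)$. Apply Lemma \ref{positive}(ii) to $Y'(q)$ and to each term $Y_\alpha$ of the decomposition of $Y(q)$. Summing with the weights $t_\alpha$, we obtain
$$|\pi_q-\pi'(q)|^2\le8k\,\phi(q)=O\big(d(p,q)^3\big).$$
Thus $\pi$ is differentiable at $p$, with $\nabla\pi(p)=0$. This holds at every point. So along any smooth curve the entries of $\pi$ in a parallel frame are constant, which proves the claim.

By the de Rham theorem the universal cover of $M$ is a Riemannian product $M_1\times M_2$, where $M_1$ is tangent to $\mathcal P$. The factor $M_1$ is complete, has dimension $k$, and has nonnegative Ricci curvature. The lift of $\xi_i$ is the differential of a harmonic function $y_i$. Since $\xi_i$ lies in $\mathcal P$, this is a function on $M_1$, and $|\nabla y_i|\le1$ by Proposition \ref{hull}. The functions $1,y_1,\dots,y_k$ are linearly independent, because \eqref{system} shows that $\xi$ is arbitrarily close to the orthonormal family $e$ at some points of the end.

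A theorem of Cheeger, Colding and Minicozzi \cite{CCM} states that a complete noncompact $k$-dimensional manifold with nonnegative Ricci curvature, which carries $k+1$ linearly independent harmonic functions of at most linear growth, is isometric to $\R^k$. So $M_1=\R^k$, and the $y_i$ are affine. Hence $\nabla\xi_i=0$ and $\Ric(\xi_i)=\Delta\xi_i=0$. Proposition \ref{bochner} now gives $m^{GB}(g)=0$. By Theorem \ref{masses}, $m(g)=0$ and $(M,g)$ is isometric to $\R^k\times X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cover}]
The map $\pi_1(X)=\pi_1(E)\to\pi_1(M)$ is also surjective. Otherwise the covering of $M$ which corresponds to its image would have at least two ends, one of them isometric to $E$. By the splitting theorem \cite{CG} this covering would be the product of a line with a compact manifold, in contradiction with the volume growth of $E$. So $\pi_1(X)\cong\pi_1(M)$.

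By \cite{FW}, a closed Ricci-flat manifold has a finite Riemannian covering $X'=T^j\times X_0$, where $T^j$ is a flat torus and $X_0$ is simply connected. Our hypothesis gives a parallel spinor on $X_0$, and hence one on $X'$ for the spin structure which is periodic on $T^j$. The corresponding covering $M'$ of $M$ has asymptotic end $\R^k\times X'$ and the same mass. Let $\Gamma=\pi_1(M')=\pi_1(X')$.

The restriction $H^1(M';\mathbb Z_2)\to H^1(X';\mathbb Z_2)$ is an isomorphism, so $M'$ is orientable. The class $w_2(M')$ comes from $H^2(\Gamma;\mathbb Z_2)$, since the universal cover is spin. That group injects into $H^2(X';\mathbb Z_2)$, and $X'$ is spin, so $w_2(M')=0$. By the isomorphism on $H^1$, every spin structure on $X'$ is induced by one on $M'$. Theorem \ref{main} now shows that the mass of $M'$ is zero. Therefore $m(g)=0$, and Theorem \ref{masses} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{stationary}]
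We follow the classical argument of Lichnerowicz. The mixed components of the vacuum equations say that $d^*(N^3d\theta)=0$. Pair this with $\theta$ and integrate over $\{r\le R\}$. The boundary term is $O(R^{k-2-2\tau})$, so $d\theta=0$. The remaining equations then read $\Delta N=0$ and $N\Ric_g=\nabla^2N$. The maximum principle gives $N=1$, so $g$ is Ricci-flat. By Theorem \ref{main}, $M$ is isometric to $\R^k\times X$. Every loop can be translated to infinity, where $\theta$ tends to zero, so all periods of $\theta$ vanish. Thus $\theta$ is exact, and a change of the coordinate $t$ removes it.
\end{proof}

\begin{remark}\label{three}
Lemma \ref{positive} is false for $k=3$. If $Y'$ is obtained from a frame $Y$ by a rotation through the angle $\vartheta$ in the plane of $\xi_1$ and $\xi_2$, then
$$\cB(Y,Y')=1-\frac2k\sin^2\frac\vartheta2-\cos\frac\vartheta2 ,$$
which is negative for small $\vartheta\neq0$ when $k=3$. The fluxes in Lemma \ref{noflux} still cancel in that dimension. We do not know whether Theorem \ref{main} holds there for general $X$.
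\end{remark}

\end{document}
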